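\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}
\setlist[itemize]{label=--,noitemsep}
\setlist[enumerate]{noitemsep}

\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Desc}{\mathsf{Desc}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\comma}{\downarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Effective descent for enriched and internal multicategories]{A characterization of effective descent morphisms of enriched and internal multicategories}
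\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A functor of enriched or internal (multi)categories is known to be effective for descent when it is suitably surjective on chains of length at most three. We give conditions that are necessary as well as sufficient. The enriched result holds over every monoidal category with finite limits and an absorbing initial object; the tensor product need not be cartesian. The internal result holds in every lextensive category. Both apply to categories, multicategories and symmetric multicategories, and both also describe the descent and almost descent morphisms. The known conditions turn out not to be necessary, already for locally ordered categories and for ordinary multicategories. Two counterexamples show that our hypotheses on the base cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

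Pulling back along a morphism $p\colon e\to b$ defines a comparison functor $\K^p$ from the bundles over $b$ to the \emph{descent data} for $p$. One calls $p$ an \emph{almost descent}, a \emph{descent} or an \emph{effective descent} morphism when $\K^p$ is faithful, fully faithful or an equivalence \cite{JT94,JST04}.

For categorical structures, the basic result is due to Le Creurer \cite{Cre99}. Let $p$ be a functor of categories internal to a category $\V$ with finite limits, and let $p_n$ be its component on chains of $n$ composable arrows. Then $p$ is effective for descent provided that
\begin{enumerate}[label=(C\arabic*)]
\item $p_1$ is an effective descent morphism,
\item $p_2$ is a descent morphism,
\item $p_3$ is an almost descent morphism.
\end{enumerate}
(His further condition on $p_0$ is redundant \cite[Lemma A.3]{PL23}.) He proved the converse when $\V$ is lextensive and has (regular epi, mono)-factorizations.

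Lucatelli Nunes \cite[Theorem 9.11]{Luc18} carried the sufficiency over to categories enriched in suitable lextensive categories. Prezado \cite[Theorem 3.3]{Pre23} extended it to every cartesian monoidal $\V$ with finite limits, reading (C1)--(C3) in the free coproduct completion $\Fam(\V)$. Prezado and Lucatelli Nunes then proved that these conditions suffice for internal and for enriched generalized multicategories \cite[Theorem 5.3]{PL23}, \cite[Theorem 10.5]{PL23b}. The last three theorems are the main results of Chapters 3--5 of Prezado's thesis \cite{PreTh}. They give sufficient conditions only, and the extension to non-cartesian bases is proposed as future work in \cite{Pre23}. The characterizations of effective descent $\V$-functors known to us concern thin bases: ordered sets, by Janelidze and Sobral \cite{JS02}, and categories enriched in certain quantales, by Clementino and Hofmann \cite{CH04,CH17}. General tools for obtaining necessary conditions from (op)fibrations are developed in \cite{LP24}.

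We determine the exact conditions. An initial object $0$ of a monoidal category is \emph{absorbing} if $0\otimes A$ and $A\otimes 0$ are initial for all $A$. This is automatic in a biclosed category, and holds for a strict initial object in a cartesian one. Given a $\V$-functor $F\colon C\to D$ and a morphism $A\to D(Fx_0,Fx_1)$, we write $A^{x_0x_1}$ for its pullback to $C(x_0,x_1)$. In the following statement, $x_i$ ranges over the objects above $y_i$.

\begin{thmA}
Let $\V$ be a monoidal category with finite limits and an absorbing initial object. A $\V$-functor $F\colon C\to D$ is effective for descent if and only if, for all objects $y_i$ of $D$ and all morphisms $A_i\to D(y_{i-1},y_i)$,
\begin{enumerate}[label=(\Roman*)]
\item $(C(x_0,x_1))_{x_i}\to D(y_0,y_1)$ is effective for descent in $\Fam(\V)$,
\item $A_2\otimes A_1$ is the colimit of the objects $A_2^{x_1x_2}\otimes A_1^{x_0x_1}$ under the relations of Definition~\ref{def:matching},
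\item the morphisms $A_3^{x_2x_3}\otimes A_2^{x_1x_2}\otimes A_1^{x_0x_1}\to A_3\otimes A_2\otimes A_1$ are jointly epimorphic.
\end{enumerate}
If $\V$ is symmetric, the same holds for $\V$-multicategories and for symmetric $\V$-multicategories, with chains of length $n$ replaced by trees with $n$ vertices.
\end{thmA}

\begin{thmB}
A functor of categories, multicategories or symmetric multicategories internal to a lextensive category is effective for descent if and only if its components on trees with one, two and three vertices are, respectively, effective descent, descent and almost descent morphisms.
\end{thmB}

In both theorems, the conditions are sufficient as soon as the base has finite limits. They differ from (C1)--(C3) in two ways. Stability is required only under pullback along \emph{products} of morphisms, and trees are counted by \emph{vertices} rather than by levels. Each change strictly weakens the hypotheses of the theorems of \cite{PreTh}.

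Our proofs of sufficiency follow the pattern of \cite{Cre99,PL23}: first descend the underlying graph, then the composition, then the axioms. For necessity we pull back to structures shaped like short chains or trees, as is classical for ordered sets and categories \cite{JS02,JST04}; these are variants of the multicategories freely generated by trees \cite{MW07}.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes the notation. Theorems A and B are proved in Sections~\ref{sec:enriched} and~\ref{sec:internal}, as Theorems~\ref{thm:enriched} and~\ref{thm:internal}. In Section~\ref{sec:internal} we also show that (C1) is necessary for the $T$-categories of every cartesian monad on a lextensive category. Section~\ref{sec:examples} makes the conditions explicit for thin, ordered and linear bases and for ordinary multicategories. Section~\ref{sec:scope} contains the two counterexamples and states what remains open.

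\section{Preliminaries on descent and trees}\label{sec:prelim}

\subsection{Descent data}
A descent datum for $p\colon e\to b$ consists of morphisms $q\colon P\to e$ and $\xi\colon P\times_b e\to P$ such that, on generalized elements,
\begin{equation}\label{eq:datum}
q\xi(\pi,\alpha)=\alpha,\qquad \xi(\pi,q\pi)=\pi,\qquad \xi(\xi(\pi,\alpha),\beta)=\xi(\pi,\beta).
\end{equation}
The functor $\K^p$ sends $w\to b$ to $p^*w=w\times_b e$ with the \emph{canonical action} $\xi((\omega,\alpha),\beta)=(\omega,\beta)$. In a category with finite limits, the almost descent morphisms are the pullback-stable epimorphisms, and the descent morphisms are the pullback-stable regular epimorphisms. In a Barr-exact category, every regular epimorphism is effective for descent. See \cite{JST04} for these facts.

\subsection{Covers}
Let $\V$ have finite limits. A \emph{cover} is a non-empty family $\phi=(X_j\to Y)_{j\in J}$. A descent datum for $\phi$ consists of morphisms $P_j\to X_j$ and $\xi_{jk}\colon P_j\times_YX_k\to P_k$ satisfying \eqref{eq:datum}. There is again a comparison functor $\K\colon\V\comma Y\to\Desc(\phi)$, and we call $\phi$ an almost descent, descent or effective descent cover according to the properties of $\K$. These agree with the corresponding properties of $\phi$ as a morphism of $\Fam(\V)$, whose comparison functor is $\Fam(\K)$ \cite[Lemma 4.2, Theorem 4.3]{Pre23}.

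Morphisms $A\to Z$ are the same as morphisms $A\to Y\times Z$ over $Y$. Hence $\phi$ is an almost descent cover if and only if all its pullbacks are jointly epimorphic.

Every descent datum can be glued in a larger category, in a way that respects the tensor product.

\begin{lemma}\label{lem:glue}
Let $\V$ be a (symmetric) monoidal category with finite limits and an absorbing initial object. There is a category $\widehat\V$ with the same properties, and a fully faithful, strong (symmetric) monoidal functor $\V\to\widehat\V$ preserving finite limits and $0$, with the following property. For each cover $\phi$ of $Y$ in $\V$ there are
\begin{itemize}
\item a functor $\Desc(\phi)\to\widehat\V\comma Y$, $P\mapsto\widehat P$, with natural isomorphisms $\K\widehat P\cong P$,
\item for each $A\to Y$ in $\V$, a morphism $\varepsilon_A\colon\widehat{\K A}\to A$ over $Y$ which induces this isomorphism.
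\end{itemize}
\end{lemma}

\begin{proof}
In a universe where $\V$ is small, equip the presheaves on $\V$ with Day convolution \cite{Day70}. The convolution preserves colimits in each variable, and the Yoneda embedding is strong monoidal. Let $\widehat\V$ consist of the presheaves $Q$ with $Q(0)=1$. It is closed under limits and contains the representables, and $0$ is initial in it. The category of elements of such a $Q$ has an initial object, so $Q$ is a connected colimit of representables. Consequently $(Q\otimes Q')(0)=1$ and $Q\otimes0\cong0\cong0\otimes Q$ for all $Q,Q'$ in $\widehat\V$.

Let $S\subseteq Y$ be the sieve generated by $\phi$. The epimorphism of presheaves $\sum_jX_j\to S$ is effective for descent, so a datum $P$ descends functorially to some $\widehat P\to S$. As $S\to Y$ is monic, $\widehat P\times_YX_j\cong P_j$. Evaluating this at $0$ gives $\widehat P(0)=1$. Finally, $\widehat{\K A}\cong A\times_YS$, and $\varepsilon_A$ is the projection.
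\end{proof}

\subsection{Trees}
We treat three kinds of structure together, each governed by a kind of finite rooted tree:
\begin{itemize}
\item categories, by \emph{linear} trees, where each vertex has exactly one input edge;
\item multicategories, by \emph{planar} trees, where the inputs of each vertex form a finite, possibly empty, linearly ordered set;
\item symmetric multicategories, by the same trees without the orderings.
\end{itemize}
We fix one kind. Until Section~\ref{sec:examples}, the words ``tree'' and ``multicategory'' refer to it.

An \emph{$n$-tree} has $n\geq1$ vertices, and a \emph{corolla} is a $1$-tree. An edge is \emph{inner} if it joins two vertices, and \emph{outer} otherwise. Contracting the inner edges of $\tau$ gives a corolla $\partial\tau$. A \emph{subtree} is a non-empty connected set of vertices together with all edges adjacent to them; it is determined by its outer edges. In a $2$-tree, $r$ always denotes the root vertex and $s$ the other one.

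A \emph{labelling} of $\tau$ in a set $X$ is a function $x$ from the edges of $\tau$ to $X$. A \emph{profile} is a labelled corolla, and $(a;b)$ is the profile with one input $a$ and output $b$. A labelled tree $x$ has a profile $x_v$ at each vertex $v$, and a boundary profile $\partial x$.

\section{Enriched multicategory functors}\label{sec:enriched}

Let $\V$ be a monoidal category with finite limits and unit $I$, symmetric unless the trees are linear. We suppress its coherence isomorphisms.

A \emph{$\V$-graph} $W$ consists of a set $\ob W$ and a functor $w\mapsto W(w)$ to $\V$ from the groupoid of profiles labelled in $\ob W$. For a labelled tree $w$ we put $W[w]=\bigotimes_vW(w_v)$; for linear trees the factors are ordered from the root to the leaf. A \emph{magma} is a $\V$-graph with units $I\to W(a;a)$ and with compositions $W[w]\to W(\partial w)$ for all labelled $2$-trees $w$, natural in isomorphisms and satisfying the unit laws. It is a \emph{$\V$-multicategory} if, for every labelled $3$-tree $w$, the two orders of contracting the inner edges give the same morphism $W[w]\to W(\partial w)$. This is the usual presentation by partial compositions \cite{Mar08}; for linear trees it defines $\V\text{-}\Cat$.

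Pullbacks of graphs, magmas and multicategories are computed on objects and on hom-objects. We fix a morphism $F\colon C\to D$ of $\V$-multicategories. A \emph{lift} of a labelled tree $y$ in $D$ is a labelling $x$ in $C$ with $Fx=y$. For a graph $W$ over $D$ and profiles $w$, $x$ above the same profile $y$, we have
\[
F^*W(w,x)=W(w)\times_{D(y)}C(x).
\]
A morphism into this object has a \emph{$W$-component} and a \emph{$C$-component}. The \emph{hom-family} of a profile $y$ is $(C(x)\to D(y))_x$, indexed by the lifts of $y$. All hom-families are non-empty if and only if $F$ is surjective on objects.

\subsection{The conditions}
A \emph{box} $A$ over a labelled tree $y$ in $D$ is a family of morphisms $A_v\to D(y_v)$, one for each vertex. For a lift $x$ we put
\[
A_v^x=A_v\times_{D(y_v)}C(x_v),\qquad |A|=\bigotimes_vA_v,\qquad |A^x|=\bigotimes_vA_v^x.
\]
For objects $z,z'$ of $C$ above the same object $b$, let $K(z;z')=I\times_{D(b;b)}C(z;z')$. Suppose that two lifts $x,x'$ differ at most at an edge $e$ adjacent to $v$. Then $K$ \emph{acts} by a morphism
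\[
A_v^x\otimes K(x'_e;x_e)\to A_v^{x'}\qquad\text{or}\qquad K(x_e;x'_e)\otimes A_v^x\to A_v^{x'},
\]
according as $e$ is an input or the output of $v$. Its component in $A_v$ is induced by the projections $A_v^x\to A_v$ and $K\to I$, and its component in $C$ is given by composition.

\begin{definition}\label{def:matching}
Let $A$ be a box over a labelled $2$-tree with inner edge $e$. A family of morphisms $c_x\colon A_r^x\otimes A_s^x\to Z$, indexed by the lifts, is \emph{matching} if the following hold.
\begin{enumerate}[label=(M\arabic*)]
\item If $g_v\colon U_v\to A_v^x$ and $g'_v\colon U_v\to A_v^{x'}$ have the same component in $A_v$ for $v=r,s$, then $c_x(g_r\otimes g_s)=c_{x'}(g'_r\otimes g'_s)$. Equivalently, $c_x$ and $c_{x'}$ agree on $\bigotimes_v(A_v^x\times_{A_v}A_v^{x'})$.
\item If $x,x'$ differ at most at $e$, then the two morphisms
\[
A_r^x\otimes K(x'_e;x_e)\otimes A_s^{x'}\to Z
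\]
agree, where the first lets $K$ act on $A_r^x$ and applies $c_{x'}$, and the second lets $K$ act on $A_s^{x'}$ and applies $c_x$.
\end{enumerate}
\end{definition}

Every morphism $|A|\to Z$ induces a matching family. We consider the following conditions on $F$.
\begin{itemize}[leftmargin=3em]
\item[(E$_n$)] For every box $A$ over a labelled $n$-tree, the family $(|A^x|\to|A|)_x$ is non-empty and jointly epimorphic.
\item[(G)] For every box $A$ over a labelled $2$-tree, every matching family is induced by a morphism $|A|\to Z$.
\end{itemize}
Thus (E$_1$) says that the hom-families are almost descent covers. Condition (II) of Theorem~A means that (E$_2$) and (G) hold, and condition (III) is (E$_3$).

\begin{remark}\label{rem:cartesian}
If $\V$ is cartesian, (M2) follows from (M1): take $U_r=U_s=A_r^x\times K\times A_s^{x'}$ and precompose with the diagonal. Moreover, $(|A^x|)_x\to|A|$ is then the pullback of $(C[x])_x\to D[y]$ along $\prod_vA_v\to\prod_vD(y_v)$. So (E$_2$) and (G) say that these particular pullbacks are regular epimorphisms in $\Fam(\V)$. In \cite[Theorem 3.3]{Pre23} this is required of all pullbacks.
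\end{remark}

\subsection{Sufficiency}

\begin{lemma}\label{lem:graphs}
If all hom-families are almost descent (descent, effective descent) covers, then $F$ is an almost descent (descent, effective descent) morphism of $\V$-graphs.
\end{lemma}

\begin{proof}
The function $\ob F$ is surjective, hence effective for descent in $\Set$. So the objects of a descent datum $P$ for $F$ may be identified with $X\times_{\ob D}\ob C$ for a set $X$ over $\ob D$, with the canonical action, and the object parts of morphisms descend uniquely. The remaining structure of $P$ is a descent datum $(P(w,x))_x$ for the hom-family of $y$, for each profile $w$ in $X$ above $y$, depending functorially on $w$. Morphisms decompose in the same way. We may therefore apply the hypothesis to one profile at a time. Functoriality in $w$ descends by full faithfulness, and naturality in $w$ by faithfulness.
\end{proof}

\begin{lemma}\label{lem:magmas}
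Assume that the hom-families are descent covers and that \textup{(E$_2$)} holds. Then $\K^F$ is fully faithful on magmas over $D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:graphs}, a morphism of descent data $F^*W\to F^*W'$ comes from a unique morphism of graphs $H\colon W\to W'$ over $D$. The units of $W$ are the $W$-components of those of $F^*W$, so $H$ preserves units. The equation saying that $H$ preserves the composition at $w$ holds after precomposition with each $(F^*W)[w,x]\to W[w]$. These morphisms are jointly epimorphic by (E$_2$) for the box $(W(w_v))_v$.
\end{proof}

Suppose that $F$ is surjective on objects, and let $W$ be a graph over $D$. A \emph{partial structure} on $W$ is a magma structure on $F^*W$ for which the projection to $C$ and the canonical action are morphisms of magmas. The $C$-components of its operations are prescribed, so it is determined by the $W$-components
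\[
u_{a,z}\colon I\to W(a;a),\qquad c_{w,x}\colon(F^*W)[w,x]\to W(\partial w),
\]
which lie over the operations of $D$. The hom-objects of $F^*W\times_DC$ are the pullbacks $F^*W(w,x)\times_{W(w)}F^*W(w,x')$, and the canonical action is the second projection. Hence the action is a morphism of magmas if and only if $u_{a,z}=u_a$ is independent of $z$ and each family $(c_{w,x})_x$ satisfies (M1) for the box $(W(w_v))_v$.

A partial structure is a descent datum of multicategories precisely when it is associative. It is enough to check this on $W$-components.

\begin{lemma}\label{lem:balanced}
In an associative partial structure, each family $(c_{w,x})_x$ is matching.
\end{lemma}

\begin{proof}
Let $a$ be an object of $W$, and let $z,z'$ be objects of $C$ above its image. Let $\theta\colon K(z;z')\to F^*W((a;a),(z;z'))$ have $W$-component $K\to I\xrightarrow{u_a}W(a;a)$ and the projection as $C$-component.

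We claim that composing with $\theta$ in $F^*W$, on either side, is the action of $K$. The $C$-components agree. To compute the $W$-component, (M1) allows us to replace $\theta$ by $K\to I$ followed by a unit of $F^*W$, since the two have the same $W$-component. The claim then follows from the unit law of $F^*W$.

Now insert a vertex with profile $(a;a)$ in the inner edge of $w$, where $a$ is the label of that edge. Associativity for the resulting $3$-tree, precomposed with $1\otimes\theta\otimes1$, is (M2).
\end{proof}

\begin{proposition}\label{prop:suff}
If the hom-families are effective descent covers and \textup{(E$_2$)}, \textup{(G)} and \textup{(E$_3$)} hold, then $F$ is effective for descent.
\end{proposition}

\begin{proof}
The functor $\K^F$ is fully faithful by Lemma~\ref{lem:magmas}. By Lemma~\ref{lem:graphs}, every descent datum is isomorphic to an associative partial structure on a graph $W$ over $D$. By Lemma~\ref{lem:balanced} and (G), the family $(c_{w,x})_x$ is induced by a morphism $\mu_w\colon W[w]\to W(\partial w)$.

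The projection $F^*W\to W$ commutes with the operations $u_a$ and $\mu_w$. So every law required of them holds after precomposition with the morphisms $(F^*W)[w,x]\to W[w]$. By (E$_2$), the $\mu_w$ are natural and lie over the compositions of $D$. The unit laws follow from (E$_1$), and associativity from (E$_3$). Thus $W$ is a multicategory over $D$ which induces the given datum.
\end{proof}

\subsection{Test graphs}\label{ssec:test}
For the converse we assume that $\V$ has an absorbing initial object $0$.

Let $y$ be a labelling of a tree $\tau$ in $D$, and suppose given a morphism $W_\sigma\to D(\partial(y|_\sigma))$ for each subtree $\sigma$. We regard $\tau$ and its subtrees as labelled by their own edges. A profile $w$ labelled by edges of $\tau$ is
\begin{itemize}
\item \emph{genuine} if it is isomorphic to some $\partial\sigma$, in which case $\sigma$ and the isomorphism are unique;
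\item \emph{trivial} if it is of the form $(e;e)$;
\item \emph{void} otherwise.
\end{itemize}
The \emph{test graph} $W$ has the edges of $\tau$ as objects, and $W(w)$ is $W_\sigma$, $I$ or $0$ in the three cases. It lies over $D$ via $y$, and we take identities as its units.

If a labelled tree $w$ has a void vertex, then $W[w]$ is initial. If all its vertices are genuine, the corresponding subtrees partition a subtree of $\tau$. Hence the composition at a $2$-tree with a void or trivial vertex is \emph{forced}, by initiality or by the unit law. A magma structure on $W$ over $D$ thus amounts to a choice of morphisms
\[
W_{\sigma'}\otimes W_{\sigma''}\to W_\sigma
\]
over $D$, one for each way of cutting a subtree $\sigma$ at an inner edge into pieces $\sigma',\sigma''$. Associativity is automatic at $3$-trees with a void or trivial vertex. In particular, such a magma is a multicategory if $\tau$ has at most two vertices.

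When $\tau$ is a corolla, we write $[A]$ for the multicategory with $W_\tau=A$. This is functorial in $A\to D(y)$, and every morphism $[A]\to[A']$ over $D$ which fixes the objects has the form $[f]$.

\subsection{Necessity}

\begin{lemma}\label{lem:nec1}
If $F$ is an almost descent (descent, effective descent) morphism, then its hom-families are almost descent (descent, effective descent) covers.
\end{lemma}

\begin{proof}
The discrete multicategory on a set has $I$ at the profiles $(a;a)$ and $0$ elsewhere. If an object $b$ of $D$ were not in the image of $F$, the two morphisms from the discrete multicategory on one object to that on two objects, both placed over $b$, would have the same pullback. So $F$ is surjective on objects.

Fix a labelling $y$ of a corolla $\tau$, and let $\K$ be the comparison functor of its hom-family. If $\K f=\K g$, then $F^*[f]=F^*[g]$, so $f=g$. Thus $\K$ is faithful.

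Let $F$ be a descent morphism, and let $h\colon\K A\to\K A'$. We form test graphs in the category $\widehat\V$ of Lemma~\ref{lem:glue}. The morphism $F^*[\varepsilon_A]$ is invertible, so we may form
\[
F^*[\varepsilon_{A'}\widehat h]\circ F^*[\varepsilon_A]^{-1}\colon F^*[A]\to F^*[A'].
\]
This is a morphism of descent data of $\V$-multicategories. It fixes the objects and is given by $h$ above $\tau$. It equals $F^*H$ for some $H$, which fixes the objects because $\ob F$ is surjective. So $H=[f]$ with $\K f=h$.

Let $F$ be effective for descent, and let $P$ be a descent datum for the hom-family. Up to isomorphism, the hom-objects of $F^*[\widehat P]$ lie in $\V$: they are the objects $P_x$ and pullbacks involving $I$ or $0$. So $F^*[\widehat P]$ is isomorphic, as a descent datum, to $\K^F(W)$ for some $\V$-multicategory $W$ over $D$. By descent in $\Set$, this isomorphism identifies $\ob W$ with the set of edges of $\tau$. Above $\tau$ it gives $\K(W(\tau))\cong P$.
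\end{proof}

In the next three proofs, $A$ is a box over a labelling $y$ of $\tau$, and $m$ is the composite $|A|\to D[y]\to D(\partial y)$. Given an object $Z$, we use the test graph with
\begin{equation}\label{eq:test}
W_\tau=D(\partial y)\times Z,\qquad W_\sigma=\bigotimes_{v\in\sigma}A_v\quad(\sigma\neq\tau).
\end{equation}
Here $W_\tau$ maps to $D$ by the projection, and $W_\sigma$ by composition in $D$.

\begin{lemma}\label{lem:nec2}
If $F$ is a descent morphism, then \textup{(E$_2$)} holds.
\end{lemma}

\begin{proof}
Let $\tau$ be a $2$-tree, and let $f,g\colon|A|\to Z$ agree on every $|A^x|$. The compositions $(m,f)$ and $(m,g)$ give two multicategories $W^f$ and $W^g$ on the graph \eqref{eq:test}, and $\K^F(W^f)=\K^F(W^g)$. The identity of this datum comes from a morphism $W^f\to W^g$. By Lemmas~\ref{lem:nec1} and~\ref{lem:graphs}, that morphism is the identity on graphs. Hence $f=g$.
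\end{proof}

\begin{lemma}\label{lem:necG}
If $F$ is effective for descent, then \textup{(G)} holds.
\end{lemma}

\begin{proof}
Let $\tau$ be a $2$-tree, and let $(c_x)_x$ be a matching family with values in $Z$. Pairing it with the family induced by $m$ gives a matching family $(\bar c_x)_x$ with values in $W_\tau$. We define a partial structure on the graph \eqref{eq:test}. If $w\cong\tau$, we put $c_{w,x}=\bar c_x$. For every other labelled $2$-tree $w$, we let $c_{w,x}$ be the projection to $W[w]$ followed by the forced composition. The unit laws and (M1) hold. To prove associativity, we compare the $W$-components of the two composites at a labelled $3$-tree $(w,x)$.

\emph{Case 1: $w$ has a void vertex $t$.} Projecting the factor at $t$ to $W(w_t)=0$ gives a morphism $\nu$ from $(F^*W)[w,x]$ to an initial object. It suffices to show that each composite factors through $\nu$.

If $t$ does not take part in the first contraction, then the second contraction is forced, and the claim is clear. Otherwise the first contraction is a forced one, say $g\colon U\to F^*W(w',x')$. Its $W$-component factors through the morphism $U\to U_0$ which projects the factor at $t$ to $0$, and $U_0$ is initial. So $g$ has the same $W$-component as $U\to U_0\to F^*W(w',x')$. By (M1) for the second contraction, we may replace $g$ by the latter morphism, and the composite then factors through $\nu$.

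\emph{Case 2: $w$ has no void vertex and at most one genuine vertex.} All contractions are forced. Both composites factor through $W[w]$, where they agree by the unit laws.

\emph{Case 3: $w$ has no void vertex and two genuine vertices.} Then $w$ arises from $\tau$ by inserting a trivial vertex in an edge $e$, and the factor at this vertex is one of the objects $K$. If $e$ is the inner edge, the required equation is (M2). Otherwise $e$ is adjacent to a single vertex $v$. One composite projects $K$ to $I$ and applies $\bar c$; the other lets $K$ act on the factor at $v$ and applies $\bar c$. The projection and the action have the same component in $A_v$, so the composites agree by (M1).

We have obtained a descent datum, which is isomorphic to some $\K^F(W')$. By Lemmas~\ref{lem:nec1} and~\ref{lem:graphs}, the isomorphism comes from an isomorphism of graphs $W\cong W'$ over $D$. So $W$ has a multicategory structure inducing the partial one. Its composition $|A|\to W_\tau$, followed by the projection to $Z$, induces $(c_x)_x$.
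\end{proof}

\begin{lemma}\label{lem:nec3}
If $F$ is effective for descent, then \textup{(E$_3$)} holds.
\end{lemma}

\begin{proof}
Let $\tau$ be a $3$-tree with inner edges $e_1,e_2$, and let $f_1,f_2\colon|A|\to Z$ agree on every $|A^x|$. We make the graph \eqref{eq:test} a magma over $D$. The compositions into subtrees with two vertices are identities, and the composition for the cut of $\tau$ at $e_i$ is
\[
W_{\sigma'}\otimes W_{\sigma''}\cong|A|\xrightarrow{(m,f_i)}W_\tau.
\]
The only instance of associativity that is not automatic is the one at $\tau$, and it reads $f_1=f_2$. By the choice of $f_1$ and $f_2$, the magma $F^*W$ is associative. It is therefore isomorphic, as a descent datum, to $\K^F(W')$ for a multicategory $W'$. Lemmas~\ref{lem:nec1}, \ref{lem:nec2} and~\ref{lem:magmas} give an isomorphism of magmas $W\cong W'$. So $W$ is associative, and $f_1=f_2$.
\end{proof}

Collecting these results, we obtain our main theorem.

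\begin{theorem}\label{thm:enriched}
Let $\V$ be a monoidal category with finite limits and an absorbing initial object, symmetric unless the trees are linear. A morphism of $\V$-multicategories is
\begin{enumerate}[label=(\alph*)]
\item an almost descent morphism if and only if \textup{(E$_1$)} holds;
\item a descent morphism if and only if its hom-families are descent covers and \textup{(E$_2$)} holds;
\item an effective descent morphism if and only if its hom-families are effective descent covers and \textup{(E$_2$)}, \textup{(G)} and \textup{(E$_3$)} hold.
\end{enumerate}
The conditions are sufficient even if $\V$ has no absorbing initial object.
\end{theorem}

\begin{proof}
Sufficiency is given by Lemmas~\ref{lem:graphs} and~\ref{lem:magmas} and Proposition~\ref{prop:suff}, which do not use $0$. Necessity is given by Lemmas~\ref{lem:nec1}--\ref{lem:nec3}.
\end{proof}

The conditions have an exact meaning without any hypothesis on initial objects.

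\begin{corollary}
Let $\V$ be any monoidal category with finite limits, symmetric unless the trees are linear. Then $F$ satisfies the conditions in Theorem~\ref{thm:enriched}(c) if and only if it is effective for descent as a morphism of $\Fam(\V)$-multicategories.
\end{corollary}

\begin{proof}
With the tensor product $(A_i)_i\otimes(B_j)_j=(A_i\otimes B_j)_{i,j}$, the category $\Fam(\V)$ satisfies the hypotheses of the theorem, the empty family being absorbing. Over $D$, the bundles, descent data and boxes in $\Fam(\V)$ are families of those in $\V$. By (M1), a matching family with values in $(Z_k)_k$ sends each component of $|A^x|$ to a component $Z_k$ that does not depend on $x$. So each condition holds in $\Fam(\V)$ if and only if it holds in $\V$.
\end{proof}

\section{Internal multicategory functors}\label{sec:internal}

Let $\V$ have finite limits. An \emph{internal graph} $x$ consists of an object $x_0$ and, functorially in the corolla $\kappa$, an object $x_\kappa$ of operations with a morphism to $x_0$ for each edge of $\kappa$. For a tree $\tau$, let $x_\tau$ be the object of families of operations, indexed by the vertices, which agree along the inner edges. Internal magmas and multicategories are defined as before, with units $x_0\to x_\kappa$ for the unary corolla and compositions $x_\tau\to x_{\partial\tau}$ for the $2$-trees.

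For linear trees we obtain $\Cat(\V)$. For planar trees, if $\V$ has disjoint and pullback-stable countable coproducts, summing over the arities identifies these structures with the internal multicategories of \cite{PL23}.

We fix a morphism $p\colon x\to y$ of internal multicategories. For a graph $w$ over $y$, we have $(p^*w)_\tau=w_\tau\times_{y_\tau}x_\tau$.

\subsection{Sufficiency}
For categories, the following argument is Le Creurer's.

\begin{proposition}\label{prop:intsuff}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $p_\kappa$ is an almost descent (descent, effective descent) morphism for all corollas $\kappa$, then so is $p$ as a morphism of graphs.
\item If $p_\kappa$ is a descent morphism for corollas and $p_\tau$ is an almost descent morphism for $2$-trees, then $\K^p$ is fully faithful on magmas over $y$.
\item If $p_\tau$ is an effective descent, a descent and an almost descent morphism for $1$-, $2$- and $3$-trees respectively, then $p$ is effective for descent.
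\end{enumerate}
\end{proposition}

\begin{proof}
(a) The objects and unary operations form a reflexive graph, so $p_0$ lies in the same class as the $p_\kappa$ \cite[Lemma A.3]{PL23}. We descend each component separately. Let $P$ be a descent datum whose components descend to $w_0$ and $w_\kappa$. Since the action is a morphism of graphs, each edge morphism $P_\kappa\to P_0\to w_0$ coequalizes the kernel pair of the regular epimorphism $P_\kappa\to w_\kappa$. This gives the edge morphisms of $w$. All the required equations, for graphs and for their morphisms, can be checked after precomposition with epimorphisms of the form $P_\kappa\to w_\kappa$.

(b) By (a), a morphism of descent data comes from a unique morphism of graphs $w\to w'$. This preserves units and compositions, because $(p^*w)_0\to w_0$ and $(p^*w)_\tau\to w_\tau$ are epimorphisms.

(c) By (a), we may assume that the graph underlying a descent datum is $p^*w$, with the canonical action. This action preserves the units and compositions precisely when their $w$-components
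\[
(p^*w)_0\to w_\kappa,\qquad (p^*w)_\tau\to w_{\partial\tau}
\]
coequalize the kernel pairs of the projections to $w_0$ and $w_\tau$. These projections are regular epimorphisms, so $w$ acquires units and compositions. Each law for a multicategory over $y$ is an equation between morphisms out of $w_0$, or out of $w_\tau$ for a tree with at most three vertices. It holds after precomposition with the epimorphism from $(p^*w)_0$ or $(p^*w)_\tau$, and so it holds. Together with (b), this proves the claim.
\end{proof}

\subsection{Necessity}
Let $\V$ be lextensive: it has finite limits, and finite coproducts which are disjoint and stable under pullback \cite{CLW93}. The initial object is then strict.

Suppose given $Z\to y_\tau$ and an object $W_\sigma$ of $\V\comma Z$ for each subtree $\sigma$. Form the test graph $W$ of Subsection~\ref{ssec:test} over the cartesian base $\V\comma Z$. It yields an internal graph $w$, in which $w_0$ is a sum of copies of $Z$ indexed by the edges of $\tau$, and $w_\kappa$ is the finite sum of the objects $W(\ell)$ over the labellings $\ell$ of $\kappa$. This graph lies over $y$ via the morphisms $W_\sigma\to Z\to y_\tau\to y_{\partial\sigma}$.

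By extensivity, $w_\rho$ is the sum of the objects $W[\ell]$ over the labellings $\ell$ of $\rho$, for every tree $\rho$. So the description of the magma structures and of their associativity in Subsection~\ref{ssec:test} still applies. Labellings with a void vertex contribute nothing, either to $w$ or to $p^*w$.

\begin{lemma}\label{lem:int1}
If $p$ is an almost descent (descent, effective descent) morphism, then so is $p_\kappa$ for every corolla $\kappa$.
\end{lemma}

\begin{proof}
Put $Z=y_\kappa$. For $A\to Z$, let $[A]$ be the test multicategory with $W_\kappa=A$; it lies over $[Z]$. The operations of $N=p^*[Z]$ consist of the \emph{vertical} ones, which lie above trivial profiles, and of one copy of $x_\kappa$ for each genuine profile. A tree of operations of $N$ contains at most one that is not vertical.

Given a descent datum $(P,\xi)$ for $p_\kappa$, let $Q(P)\to N$ be the graph obtained by replacing each copy of $x_\kappa$ by $P$. Vertical operations compose as in $N$. If a tree of operations contains $\pi\in P$, we define its composite to be $\xi(\pi,\alpha)$, where $\alpha$ is the composite of its image in $N$. The unit and associativity laws follow from \eqref{eq:datum}.

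We let the kernel pair of $p$ act by $\xi$ on $P$, and canonically on the objects and vertical operations. By the last equation of \eqref{eq:datum}, this action preserves composition. So $Q$ is a functor from $\Desc(p_\kappa)$ to the descent data for $p$ over $N$, and $Q(\K^{p_\kappa}A)\cong\K^p[A]$ naturally in $A$.

It follows at once that $\K^{p_\kappa}$ is faithful if $\K^p$ is. Let $\K^p$ be fully faithful, and let $h\colon\K^{p_\kappa}A\to\K^{p_\kappa}A'$. Then $Q(h)$ descends to a morphism $[A]\to[A']$, which lies over $[Z]$ by faithfulness. Its restriction $A\to A'$ induces $h$.

Finally, let $\K^p$ be an equivalence. Then $Q(P)\to N$ descends to a morphism $w\to[Z]$. Let $A$ be the part of $w_\kappa$ above the summand $Z$ of $[Z]_\kappa$ indexed by the identity labelling. Then $\K^{p_\kappa}A\cong P$.
\end{proof}

\begin{theorem}\label{thm:internal}
Let $\V$ be lextensive. A morphism $p$ of multicategories internal to $\V$ is
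\begin{enumerate}[label=(\alph*)]
\item an almost descent morphism if and only if $p_\tau$ is one for all $1$-trees;
\item a descent morphism if and only if $p_\tau$ is a descent morphism for $1$-trees and an almost descent morphism for $2$-trees;
\item an effective descent morphism if and only if $p_\tau$ is an effective descent morphism for $1$-trees, a descent morphism for $2$-trees and an almost descent morphism for $3$-trees.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:intsuff} gives sufficiency, and Lemma~\ref{lem:int1} gives the necessity of the conditions on $1$-trees. Fix $Z\to y_\tau$ and an object $Y$, and put $Z'=Z\times_{y_\tau}x_\tau$. We use the test graph $w$ with $W_\tau=Z\times Y$ and $W_\sigma=Z$ for $\sigma\neq\tau$.

Let $p$ be a descent morphism, let $\tau$ be a $2$-tree, and let $f,g\colon Z\to Y$ agree on $Z'$. The compositions $(1,f)$ and $(1,g)$ give two multicategories with the same descent datum. So there is a morphism between them whose pullback is the identity. By Proposition~\ref{prop:intsuff}(a) it is the identity of $w$, whence $f=g$. Thus $Z'\to Z$ is an epimorphism.

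Now let $p$ be effective for descent, and let $c\colon Z'\to Y$ coequalize the kernel pair of $Z'\to Z$, with $\tau$ still a $2$-tree. Equip $p^*w$ with the composition whose $w$-component is $(z,\alpha)\mapsto(z,c(z,\alpha))$ above $\tau$, and is forced elsewhere. The canonical action preserves it. Associativity needs checking only above the $3$-trees obtained by inserting a trivial vertex in $\tau$. There the two $w$-components are $(z,c(z,\alpha))$ and $(z,c(z,\alpha'))$ with the same $z$, so they agree.

This datum is effective. By Proposition~\ref{prop:intsuff}(a), it is induced by a multicategory structure on $w$, whose composition $Z\to Z\times Y$ provides a factorization of $c$ through $Z$. Hence $Z'\to Z$ is a regular epimorphism.

Lastly, let $\tau$ be a $3$-tree, and let $f_1,f_2\colon Z\to Y$ agree on $Z'$. Make $w$ a magma, using $(1,f_i)$ for the cut of $\tau$ at its $i$th inner edge. Then $p^*w$ is associative, so it descends to a multicategory. That multicategory is isomorphic to $w$ by Proposition~\ref{prop:intsuff}(b). Hence $w$ is associative, and $f_1=f_2$.
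\end{proof}

For linear trees, this removes the factorization hypothesis from Le Creurer's converse.

\subsection{Arbitrary cartesian monads}
The argument of Lemma~\ref{lem:int1} extends to the category $\Cat(T,\V)$ of $T$-categories \cite{Lei04,PL23}. Recall that a $T$-category has an underlying span $Tx_0\leftarrow x_1\to x_0$, and objects of chains $x_{n+1}=x_1\times_{Tx_0}Tx_n$.

\begin{proposition}\label{prop:T}
Let $T$ be a cartesian monad on a lextensive category $\V$. If $p\colon x\to y$ is an almost descent (descent, effective descent) morphism in $\Cat(T,\V)$, then so is $p_1$ in $\V$.
\end{proposition}

\begin{proof}
For $A\to y_1$, let $[A]$ have objects $y_0+y_0$ and arrows $y_0+y_0+A$. The first two summands are the identities. An arrow of $A$ has its source in $T$ of the first copy of $y_0$, and its target in the second copy. Since $T$ preserves pullbacks and its unit is cartesian, $[A]_n$ is the sum of $y_0+y_0$ and $n$ copies of $A$, one for each level at which an arrow of $A$ can stand among identities. The unit laws thus determine a composition, and $[A]$ is a $T$-category over $[y_1]$ and over $y$.

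Let $K$ be the pullback of $x$ to the discrete $T$-category on $y_0$. Then $N=p^*[y_1]$ has objects $x_0+x_0$ and arrows $K_1+K_1+x_1$. Given a descent datum $(P,\xi)$ for $p_1$, let $Q(P)$ be the graph obtained by replacing $x_1$ by $P$. As the unit of $T$ is cartesian, the source morphism of $K_1$ factors through $x_0\to Tx_0$. The same computation of chains therefore gives
\[
Q(P)_n\cong K_n+K_n+\sum_{i=1}^nK_{i-1}\times_{x_0}P\times_{Tx_0}TK_{n-i},
\]
and likewise for $N_n$, with $x_1$ in place of $P$. So a chain of $Q(P)$ is either vertical, or a chain of $N$ with a lift $\pi\in P$ of its single non-vertical arrow. In the second case we define its composite to be $\xi(\pi,\alpha)$, where $\alpha$ is the composite in $N$. The rest of the proof of Lemma~\ref{lem:int1} applies unchanged, with $Z=y_1$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Thin bases}\label{ssec:thin}
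Let $\V$ be a complete lattice with a monoidal structure whose bottom element is absorbing, such as any quantale. A matching family is just an upper bound, and (E$_n$) just asks for the existence of lifts. So a $\V$-functor is effective for descent if and only if its hom-families are effective descent covers and
\begin{equation}\label{eq:quantale}
u\otimes v=\bigvee_{x_i\in F^{-1}y_i}\big(u\wedge C(x_1,x_2)\big)\otimes\big(v\wedge C(x_0,x_1)\big)
\end{equation}
for all $u\leq D(y_1,y_2)$ and $v\leq D(y_0,y_1)$.

If the lattice is a frame, a cover $(X_j\leq Y)_j$ is effective precisely when $Y=\bigvee_jX_j$ \cite[Lemma 4.4, Corollary 4.6]{Pre23}. For the hom-families this follows from \eqref{eq:quantale} with $y_0=y_1$ and $v=I$. So surjectivity on objects and \eqref{eq:quantale} characterize effective descent. Criteria of this kind over frames are due to Clementino and Hofmann \cite{CH04,CH17}. For $\V=2$ we recover the criterion of \cite{JS02}: a monotone map of (pre)ordered sets is effective for descent if and only if it lifts all chains $y_0\leq y_1\leq y_2$.

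\subsection{Locally ordered categories}
Let $\Ord$ be the cartesian category of (pre)ordered sets. To \emph{lift} a configuration of arrows of $D$ is to find a configuration of the same shape in $C$ which $F$ maps to it.

\begin{corollary}\label{cor:ord}
An $\Ord$-functor is effective for descent if and only if it lifts
\begin{enumerate}[label=(\alph*)]
\item all chains $g\leq g'\leq g''$ of parallel arrows,
\item all composable triples of arrows,
\item all composable configurations $(g\leq g',\,h)$ and $(g,\,h\leq h')$.
\end{enumerate}
\end{corollary}

\begin{proof}
The descent data for a cover in $\Ord$ are those for $\sum_jX_j\to Y$. By Subsection~\ref{ssec:thin}, the hom-families are therefore effective precisely when $F$ is surjective on objects and (a) holds. Jointly epimorphic families are jointly surjective, so (E$_3$) is equivalent to (b), which implies (E$_2$) and surjectivity on objects.

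Given (b), a matching family defines a function on $A_r\times A_s$, by (M1). If (c) holds, this function is monotone in each variable, hence monotone. Conversely, suppose that $(g\leq g',h)$ has no lift. Take the box it determines, with $A_r=\{0<1\}$ and $A_s=1$. The identity function from $|A|$ to the discrete set $\{0,1\}$ gives a matching family, but is not monotone. The other configuration is treated symmetrically.
\end{proof}

Condition (C2), as used in \cite[Theorem 3.3]{Pre23}, requires lifts of all composable configurations $(g\leq g',\,h\leq h')$, and this is strictly stronger. Let $D$ be the $\Ord$-category freely generated by one such configuration. Let $C$ be the disjoint union of the $\Ord$-categories freely generated by the shapes in (a)--(c), one for each occurrence of such a shape in $D$. Then $C\to D$ is effective for descent. No summand contains a composable configuration of two strict inequalities, so (C2) fails.

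\subsection{Linear categories}
Let $\V$ be the category of vector spaces over a field $k$, with the usual tensor product.

\begin{corollary}
A $k$-linear functor is effective for descent if and only if it lifts all configurations of the following four shapes: three parallel arrows; two parallel arrows followed by an arrow; an arrow followed by two parallel arrows; three composable arrows.
\end{corollary}

\begin{proof}
For a space $U$ with a chosen vector $a\neq0$, let $\varphi\colon U\to k$ send $\lambda a$ to $\lambda$ and all other vectors to $0$. This function is homogeneous, and it is not linear if $\dim U\geq2$.

We first show that a cover $(X_j\to Y)_j$ is effective if and only if every subspace of dimension at most $3$ lies in the image of some $X_j$. If this holds, a descent datum glues to a set over $Y$. The vector space operations descend to it, since their definitions and axioms involve at most three vectors. Linear maps descend in the same way.

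Otherwise, let $U$ be a subspace of least dimension lying in no image, so that $1\leq\dim U\leq3$. If $\dim U=1$, the pullback of the cover to $U$ is not jointly epimorphic. If $\dim U=2$, then $\varphi$ defines a morphism of descent data $\K U\to\K(Y\times k)$ which is not induced by a linear map. If $U$ has a basis $a,b,c$, put
\[
f(u,v)=\begin{cases}\varphi(u+v)-\varphi(u)-\varphi(v)&\text{if }u,v\in\langle a,b\rangle,\\0&\text{otherwise.}\end{cases}
\]
Give $U\times k$ the usual scalar multiplication and the addition $(u,s)+(v,t)=(u+v,s+t+f(u,v))$. The part above each plane of $U$ is a vector space: above $\langle a,b\rangle$ it is isomorphic to the usual one via $(u,s)\mapsto(u,s-\varphi(u))$, and on every other plane $f$ vanishes. So the pullbacks to the $X_j$ form a descent datum. Every plane of $U$ lifts, so if this datum were effective, the addition would be associative. But $f(a,b)+f(a+b,c)=-1$, whereas $f(b,c)+f(a,b+c)=0$.

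Testing on one-dimensional boxes shows that (E$_n$) is equivalent to the lifting of $n$ composable arrows. Assume (E$_2$). A matching family defines a function on $A_r\times A_s$ by (M1), and this function is bilinear if the second and third shapes lift. Conversely, suppose that a configuration $(g,g';h)$ has no lift, and take the box it determines, with $A_r=k^2$ and $A_s=k$. For each lift $x$, either $A_r^x\to k^2$ has rank at most $1$, or $A_s^x\to k$ is zero. So $(u,\lambda)\mapsto\lambda\varphi(u)$ is bilinear on each $A_r^x\times A_s^x$. The resulting family satisfies (M1), and satisfies (M2) by homogeneity. Every pair $(u,1)$ lifts and $\varphi$ is not linear, so (G) fails. The remaining shape is treated symmetrically.
\end{proof}

\subsection{Ordinary, graded and operadic multicategories}\label{ssec:multi}
By Theorem~\ref{thm:internal} for $\V=\Set$, a functor of ordinary or symmetric multicategories is effective for descent if and only if it lifts all trees of operations with at most three vertices.

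The conditions of \cite[Theorem 5.3]{PL23} and \cite[Theorem 10.5]{PL23b} ask for lifts of all trees with at most three levels, and are strictly stronger. Let $\Omega(\tau)$ be the multicategory freely generated by a planar tree $\tau$. Let $y$ be freely generated by a ternary operation $f$ with binary operations $g_1,g_2,g_3$ grafted on its inputs. Let $x$ be the disjoint union of the $\Omega(\tau)$, indexed by all $3$-trees $\tau$ and all functors $\Omega(\tau)\to y$. Smaller trees can be padded with identities, so $x\to y$ is effective for descent. A lift of the $2$-chain $(f;g_1,g_2,g_3)$ would give four disjoint subtrees of a $3$-tree. So neither (C2) nor (C3) holds.

The graded and operadic multicategories of \cite[Chapter 4]{PreTh} form slices of the categories of internal categories and multicategories \cite[Section 6.2]{Lei04}. A morphism of a slice is effective for descent if and only if its underlying morphism is. Theorem~\ref{thm:internal} therefore characterizes effective descent for these structures too, over the bases to which it applies.

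\section{Scope of the findings}\label{sec:scope}

One might hope that our conditions are necessary over every base with finite limits. This is false in both settings, already for the first condition.

\begin{proposition}
There are a complete and cocomplete cartesian monoidal category $\V$ and an effective descent $\V$-functor whose hom-family is not an effective descent cover.
\end{proposition}

\begin{proof}
Let $\V$ be the category of groups with no subgroup isomorphic to $S_3$. Since $S_3$ has a unique minimal normal subgroup, $\V$ is closed under products and subgroups in the category $\mathsf{Grp}$ of groups. It is thus reflective there, hence complete and cocomplete.

In a category enriched in $(\mathsf{Grp},\times)$, the neutral elements of the hom-groups are closed under composition and include the identities. Composing with them identifies each hom-group with an endomorphism group, which is abelian by the Eckmann--Hilton argument. Hence $\V\text{-}\Cat=\mathsf{Grp}\text{-}\Cat$.

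Regard $\mathbb Z\to\mathbb Z/2$ as a functor of one-object categories. Surjections of groups are effective for descent, so this functor is effective for descent in $\mathsf{Grp}\text{-}\Cat$, by Proposition~\ref{prop:suff} and Remark~\ref{rem:cartesian}. On the other hand, the pullback of the sign $S_3\to\mathbb Z/2$ to $\mathbb Z$ is $\mathbb Z/3\rtimes\mathbb Z$. This group has no involution, so it gives a descent datum in $\V$. In $\mathsf{Grp}$ the datum descends only to $S_3$, so it is not effective in $\V$.
\end{proof}

\begin{proposition}
In the variety $\V$ of meet-semilattices (without top element), there is an effective descent morphism of internal categories which satisfies none of \textup{(C1)--(C3)}.
\end{proposition}

\begin{proof}
Internal categories in $\V$ are semilattices in $\Cat$. Let $Y=\{a,b,\bot\}$ with $a\wedge b=\bot$, and let $y$ be the indiscrete category on $Y$. For $s\in Y$, let $x_s\subseteq y$ be the full subcategory on $\{t:t\leq s\}$. The meet restricts to functors $x_s\times x_t\to x_{s\wedge t}$. These make $x=x_a+x_b+x_\bot$ an internal category, and the inclusions define an internal functor $p\colon x\to y$.

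The arrow $a\to b$ is not in the image of $p$, so no $p_n$ with $n\geq1$ is surjective. Pulling back to a one-element subsemilattice outside the image gives $\emptyset\to1$, which is not an epimorphism. Thus (C1)--(C3) all fail.

Since $x_s\times_yx_t=x_{s\wedge t}$, a descent datum for $p$ in $\Cat$ amounts to categories $P_a\to x_a$ and $P_b\to x_b$ with a common fibre $P_\bot$ over $\bot$. This fibre is a full subcategory of both. Let $LP\to y$ be the pushout, that is, the colimit of $s\mapsto P_s$ over the ordered set $Y$. It contains $P_a$ and $P_b$ as full subcategories, and for $u$ above $a$ and $v$ above $b$ we have
\[
LP(u,v)=\int^{z\in P_\bot}P_b(z,v)\times P_a(u,z),
\]
and symmetrically. Indeed, a composite $z\to v\to z'$ with $z,z'\in P_\bot$ lies in $P_\bot$, so these hom-sets form a category, and it has the required universal property. In particular, $\K^pLP\cong P$.

Next let $w\to y$ be a functor of internal categories. We claim that $L\K^pw\to w$ is an isomorphism. Only the arrows between objects $u$ above $a$ and $v$ above $b$ need attention, and by symmetry we consider $f\colon u\to v$. It factors through $u\wedge v\in w_\bot$, as $f=(f\wedge1_v)(1_u\wedge f)$. If $f=hg$ is any factorization through some $z\in w_\bot$, then in the coend
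\[
[h,g]=[h,(g\wedge1_z)(1_u\wedge g)]=[f\wedge h,1_u\wedge g]=[(f\wedge1_v)(1_u\wedge h),1_u\wedge g]=[f\wedge1_v,1_u\wedge f],
\]
because $g\wedge1_z$ and $1_u\wedge h$ lie in $w_\bot$. This proves the claim.

As $\Cat$ is cartesian closed, $(LP)^n$ is the colimit of the products $P_{s_1}\times\dots\times P_{s_n}$. A morphism of descent data in $\Cat(\V)$ therefore induces a unique functor $w\to w'$ over $y$, and this functor preserves meets, since it does so on each $w_s\times w_t$. Thus $\K^p$ is fully faithful.

Finally, let $P$ be a descent datum in $\Cat(\V)$. Its meets $P_s\times P_t\to P_{s\wedge t}$ are natural in $s$ and $t$, because the action preserves meets. They induce a functor $LP\times LP\to LP$ over the meet of $y$. The semilattice laws hold on the products of the $P_s$, hence on $LP$. So $LP$ is an internal category over $y$, and $\K^pLP\cong P$ in $\Cat(\V)$.
\end{proof}

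We do not obtain a characterization in $\Cat(T,\V)$ for every cartesian monad $T$. In particular, the enhanced multicategories of \cite{PreTh} are not covered by Theorem~\ref{thm:internal}. For general $T$ on a lextensive base, we have shown that (C1) is always necessary (Proposition~\ref{prop:T}), and that (C2) and (C3) need not be (Subsection~\ref{ssec:multi}). The exact replacement of the last two conditions in that generality is left open.

\end{document}
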